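\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newenvironment{prf}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Dou}{A^{Dou}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\op}{{\rm op}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sn}{\smallskip\noindent}

\begin{document}

\title{Kazhdan ideals and trace simplices of unital $C^*$-algebras with property $(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
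\maketitle

\begin{abstract}
We show that a unital $C^*$-algebra $A$ has property $(T)$ exactly when its centrally generated bimodules are the non-degenerate representations of an ideal $J_A$ of $A\otimes_{\max}A^{\op}$. This ideal is always of type I, and it has continuous trace exactly when $A$ has strong property $(T)$. The type I conclusion is sharp: up to Morita equivalence, every type I AF algebra with compact spectrum occurs as $J_A$. We deduce that property $(T)$ passes to tensor products. We also determine all trace simplices of algebras with strong property $(T)$, and all trace simplices of algebras with property $(T)$ whose extreme boundary contains no non-trivial continuum in the facial topology.
\end{abstract}

\section{Introduction}

Kazhdan's property $(T)$ \cite{Kaz} was carried over to von Neumann algebras by A. Connes and V. Jones \cite{CJ} and to unital $C^*$-algebras by M.B. Bekka \cite{Bek}. In \cite{Bro}, N.P. Brown proved that the finite dimensional irreducible representations of a separable $C^*$-algebra with property $(T)$ are cut out by central projections. Non-unital group $C^*$-algebras are treated in \cite{BN}.

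\medskip

In \cite{LN}, C.-W. Leung and C.-K. Ng introduced strong property $(T)$ and three Kazhdan constants. The constant $t^A_c$ measures the spectral gap of the bimodules without central vectors, $t^A_s$ that of the GNS bimodules of traces, and $t^A_u$ that of all bimodules. By their main theorem \cite[Theorem 3.4]{LN}, property $(T)$ means $t^A_c>0$, while strong property $(T)$ means $t^A_u>0$, or equivalently $t^A_c>0$ and $t^A_s>0$. That theorem does not say what property $(T)$ alone imposes on the traces and their bimodules.

\medskip

More is known for groups. A discrete group with property $(T)$ has a Kazhdan projection \cite{AW}, and its traces form a Bauer simplex by a result of A. Levit, R. Slutsky and I. Vigdorovich \cite[Corollary 1.6]{LSV}. The latter is an analogue of a theorem of E. Glasner and B. Weiss \cite{GW}; see also \cite{KS} and \cite{Slu}.

\medskip

Our purpose is to strengthen \cite[Theorem 3.4]{LN} to a structure theorem, which shows what remains of the condition $t^A_s>0$ under property $(T)$ alone, and to prove that this structure theorem is sharp.

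\medskip

In Section 2, we show that property $(T)$ is equivalent to the existence of a ``Kazhdan ideal'' $J_A\subseteq A\otimes_{\max}A^{\op}$. This ideal is automatically of type I, and its spectrum is the set of extreme traces (Theorem \ref{ideal}). In Section 3, we show that $A$ has strong property $(T)$ if and only if $J_A$ has continuous trace (Theorem \ref{gap}). In particular, the two properties agree when $A$ has a unique trace. In Section 4, we remove the assumption of strong property $(T)$ from the tensor product theorem of \cite{LN}.

\medskip

In Section 5, we prove that an AF algebra is Morita equivalent to a Kazhdan ideal if and only if it is of type I and has compact spectrum (Theorem \ref{range}). In Section 6, we prove that the trace simplices arising from strong property $(T)$ are exactly the metrizable Bauer simplices. Those arising from property $(T)$ are metrizable and ``postliminal'', so they never have the Poulsen simplex as a closed face. These two conditions are also sufficient when the extreme boundary contains no non-trivial continuum in the facial topology, for instance when it is countable (Theorem \ref{simplex}). We do not know whether they are sufficient in general.

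\begin{ntn}\rm
(1) $A$ is a unital $C^*$-algebra, not assumed separable, and $\Dou:=A\otimes_{\max}A^{\op}$. A \emph{bimodule} is a unital representation $H$ of $\Dou$. We write $H^A$ for its space of central vectors, $P^A_H$ for the projection onto $H^A$, and $H_\CC$ for the closed span of $A\cdot H^A$.

\sn (2) $T(A)$ is the Choquet simplex of tracial states (``traces''). For $\tau\in T(A)$, the GNS bimodule is $(\pi_\tau,M_\tau,\xi_\tau)$, and $\omega_\tau$ is the state of $\Dou$ given by $\xi_\tau$. The map $\tau\mapsto\omega_\tau$ is affine and weak$^*$-continuous.

\sn (3) For a finite set $Q\subseteq A$, put $\Delta_Q:=\sum_{x\in Q}|x\otimes1-1\otimes x^{\op}|^2\in\Dou$. Thus $\la\Delta_Q\xi,\xi\ra=\sum_{x\in Q}\|x\cdot\xi-\xi\cdot x\|^2$.

\sn (4) Ideals are closed and two-sided, AF algebras are separable, and $\widehat J$ is the spectrum of $J$. Compact spaces need not be Hausdorff. For a compact convex set $K$, we denote by $\partial K$ its extreme boundary and by $\Aff(K)$ the real continuous affine functions on it.
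\end{ntn}

\section{The Kazhdan ideal and its basic properties}

A net $(\xi_i)$ of unit vectors in a bimodule $H$ is \emph{almost central} if $\|x\cdot\xi_i-\xi_i\cdot x\|\to0$ for all $x\in A$. By \cite[Proposition 2.4]{LN}, $A$ has \emph{property $(T)$} if and only if the existence of such a net always forces $H^A\neq0$. It has \emph{strong property $(T)$} if and only if every such net satisfies $\|\xi_i-P^A_H\xi_i\|\to0$. Property $(T)$ is also equivalent to the existence of a finite set $Q\subseteq A$ and $\epsilon>0$ such that $\Delta_Q\geq\epsilon$ on every bimodule without non-zero central vectors. We call such a $Q$ a \emph{Kazhdan set}.

\medskip

The following facts will be used freely.

\begin{rem}\label{facts}\rm
(a) $H_\CC$ is a direct sum of bimodules of the form $M_\tau$, and $H_\CC^\perp$ has no non-zero central vector \cite[Lemma 3.1]{LN}.

\sn (b) The commutant of $\pi_\tau(\Dou)$ is the centre of the von Neumann algebra generated by the left action. So $M_\tau$ is irreducible if and only if $\tau$ is extreme, and in that case $M_\tau^A=\mathbb C\xi_\tau$.

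\sn (c) A weak$^*$ cluster point of the vector states of an almost central net vanishes on every $\Delta_Q$. Its GNS vector is therefore central, so it equals $\omega_\tau$ for some $\tau\in T(A)$.

\sn (d) If $I$ is an ideal of $\Dou$, then $\{\tau:\omega_\tau(I)=0\}$ is a closed face of $T(A)$. Its extreme points are the $\tau\in\partial T(A)$ with $\pi_\tau(I)=0$.
\end{rem}

\begin{defn}
An ideal $J$ of $\Dou$ is a \emph{Kazhdan ideal} if $\overline{JH}=H_\CC$ for every bimodule $H$.
\end{defn}

An ideal is determined by the irreducible representations that vanish on it. Hence there is at most one Kazhdan ideal, and we denote it by $J_A$.

\begin{thm}\label{ideal}
(a) $A$ has property $(T)$ if and only if it has a Kazhdan ideal.

\sn (b) In this case, $J_A$ is of type I, its spectrum is compact, and $\tau\mapsto\pi_\tau|_{J_A}$ is a bijection from $\partial T(A)$ onto $\widehat{J_A}$.

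\sn (c) If $A$ is separable, then $A$ has property $(T)$ if and only if $\{\pi_\tau:\tau\in\partial T(A)\}$ is open in the spectrum of $\Dou$.
\end{thm}
\begin{prf}
(a) Suppose that $A$ has property $(T)$, and take $Q$ and $\epsilon$ as above. Let $J$ be the ideal generated by
\begin{equation}\label{gen}
a:=(1-\Delta_Q/\epsilon)_+.
\end{equation}
In any bimodule, $a$ fixes $H^A$ and vanishes on the sub-bimodule $H_\CC^\perp$. Hence $\overline{JH}=H_\CC$.

Conversely, let $J$ be a Kazhdan ideal. Suppose that $H$ has an almost central net but $H^A=0$. Then $JH=0$, so Remark \ref{facts}(c) gives a trace $\tau$ with $\omega_\tau(J)=0$. This means $JM_\tau=0$, whereas $(M_\tau)_\CC=M_\tau\neq0$.

\sn (b) A non-degenerate representation of $J_A$ extends to a bimodule $H$ with the same commutant, and $H=H_\CC$. By Remark \ref{facts}(a) and (b), this commutant contains a family of abelian projections with sum $1$. It is therefore of type I, and so is the von Neumann algebra generated by $J_A$. Thus $J_A$ is of type I.

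The same remarks show that the irreducible representations of $J_A$ are the $\pi_\tau$ with $\tau$ extreme. One recovers $\tau$ from the line $M_\tau^A$, so they are pairwise inequivalent. Finally, $\widehat{J_A}=\{\pi\in\widehat{J_A}:\|\pi(a)\|\geq1\}$ is compact by \cite[3.3.7]{Dix}.

\sn (c) Necessity follows from (a) and (b). For sufficiency, let $J$ be the ideal whose spectrum is the given open set. The closed face $\{\tau:\omega_\tau(J)=0\}$ has no extreme point, so it is empty. Thus, for any $H$, the bimodule $(JH)^\perp$ has no non-zero central vector, which gives $H_\CC\subseteq\overline{JH}$.

Suppose that $L$ is a non-zero separable sub-bimodule of $\overline{JH}\ominus H_\CC$. Disintegrate $L$ into irreducible bimodules. Almost all of them are non-zero on $J$, and hence have non-zero central vectors. Let $(x_k)$ be dense in the unit ball of $A$. In every bimodule, the central vectors form the kernel of $\sum_k2^{-k}\Delta_{\{x_k\}}$. The kernel of a decomposable operator is the direct integral of the kernels, so $L^A\neq0$. This is impossible, and $J$ is a Kazhdan ideal.
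\end{prf}

By the theorems of Glimm and Sakai, type I algebras are postliminal, whether or not they are separable (see \cite[Theorem 4.6.4]{Sak}). From now on we identify $\widehat{J_A}$ with $\partial T(A)$ as a set. Its topology need not be the weak$^*$ topology.

\section{Kazhdan projections}

We now locate strong property $(T)$ inside the Kazhdan ideal. The equivalence of (i) and (ii) below is the bimodule form of the construction in \cite{AW}, and the last assertion extends \cite[Corollary 1.6]{LSV}.

\begin{thm}\label{gap}
Suppose that $A$ has property $(T)$. The following are equivalent.
\begin{enumerate}
\item[\rm (i)] $A$ has strong property $(T)$, that is, $t^A_s>0$.
\item[\rm (ii)] There is a projection $p\in\Dou$ that acts as $P^A_H$ on every bimodule $H$.
\item[\rm (iii)] $J_A$ is Morita equivalent to a commutative $C^*$-algebra.
\item[\rm (iv)] $J_A$ has continuous trace.
\end{enumerate}
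In this case, $T(A)$ is empty or a Bauer simplex.
\end{thm}
\begin{prf}
(i)$\Rightarrow$(ii). By \cite[Theorem 3.4(a) and Lemma 3.3(a)]{LN}, there are $Q$ and $\epsilon>0$ such that $\Delta_Q\geq\epsilon$ on $H\ominus H^A$ for every $H$. The element \eqref{gen} is then the required projection.

\sn (ii)$\Rightarrow$(i). Since $\omega_\tau(p)=1$ for all $\tau$, Remark \ref{facts}(c) gives $\|p\xi_i\|\to1$ for every almost central net.

\sn (ii)$\Rightarrow$(iii). The ideal generated by $p$ is a Kazhdan ideal, so $p\Dou p$ is a full corner of $J_A$. This corner is commutative, because $p$ has rank at most one in every irreducible bimodule. Its states correspond to the states of $\Dou$ with value $1$ at $p$, and these are the $\omega_\tau$. This also proves the last assertion.

\sn (iii)$\Rightarrow$(iv). Continuous trace is invariant under Morita equivalence.

\sn (iv)$\Rightarrow$(ii). The space $X:=\widehat{J_A}$ is compact and Hausdorff. We first show that the inclusion $X\to T(A)$ is continuous. Let $\tau_i\to\tau$ in $X$, and let $\sigma$ be a weak$^*$ cluster point of $(\tau_i)$. If $b\in J_A$ and $\pi_\tau(b)=0$, then $\|\pi_{\tau_i}(b)\|\to0$, so $\omega_\sigma(b)=0$. Hence the non-degenerate representation $\pi_\sigma|_{J_A}$ factors through $\pi_\tau(J_A)$, which is the algebra of compact operators on $M_\tau$. So $M_\sigma$ is a multiple of $M_\tau$, and $\sigma=\tau$.

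Let $P_\tau$ be the projection onto $\mathbb C\xi_\tau$. Given $\tau\in X$, Fell's condition \cite[\S4.5]{Dix} provides $b\in J_A$ such that $\pi_\sigma(b)$ is a rank one projection for all $\sigma\in X$ near $\tau$. After conjugating $b$ by a unitary of the unitization of $J_A$, we may assume that $\pi_\tau(b)=P_\tau$. Then
$$\|\pi_\sigma(b)-P_\sigma\|^2=1-\omega_\sigma(b)\to0\qquad(\sigma\to\tau\text{ in }X).$$
Partitions of unity on $X$ and the Dauns--Hofmann theorem now show that the field $(P_\sigma)_{\sigma\in X}$ is a uniform limit of elements of $J_A$. It is therefore given by a projection $p\in J_A$.

For every $Q$, the element $\Delta_Qp$ vanishes in all irreducible bimodules. So it is zero, and $pH\subseteq H^A$ for every $H$. On the other hand, $\omega_\tau(p)=1$ for extreme $\tau$, and hence for all $\tau$. So $p$ fixes every central vector.
\end{prf}

Part (b) of the next corollary is a $C^*$-algebraic counterpart of \cite[Proposition 1]{CJ}. Example \ref{two} will show that its hypothesis on the number of traces is optimal.

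\begin{cor}\label{one}
Suppose that $A$ has property $(T)$.

\sn (a) For each $\tau\in\partial T(A)$, the algebra $\pi_\tau(\Dou)$ contains the compact operators on $M_\tau$.

\sn (b) If $A$ has a unique trace, then $A$ has strong property $(T)$.
\end{cor}
\begin{prf}
Part (a) holds because $J_A$ is postliminal. In (b), $J_A$ is postliminal with a one-point spectrum. It is thus the algebra of compact operators on a Hilbert space, and Theorem \ref{gap} applies.
\end{prf}

\section{A permanence property}

In \cite[Theorem 4.5(a)]{LN}, one of the two tensor factors is required to have strong property $(T)$. The Kazhdan ideal makes this unnecessary.

\begin{thm}
Let $A$ be any $C^*$-tensor product of unital $C^*$-algebras $B$ and $D$. Then $A$ has property $(T)$ if and only if both $B$ and $D$ have property $(T)$, or one of them has no trace.
\end{thm}
\begin{prf}
Suppose that $B$ and $D$ have property $(T)$. Take $a\in J_B$ and $b\in J_D$ as in \eqref{gen}. Let $H$ be a bimodule over $A$ with an almost central net $(\xi_i)$. The actions of $B^{Dou}$ and $D^{Dou}$ on $H$ commute, and $\|ba\xi_i-\xi_i\|\to0$. Hence $b$ is non-zero on $aH$, which lies in the closed span of $B\cdot H^B$. As $b$ commutes with $B$, it is non-zero on $H^B$. So $J_D$ acts non-trivially on the $D$-bimodule $H^B$, and $H^A=(H^B)^D\neq0$.

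If $B$ or $D$ has no trace, then $A$ has none, and \cite[Proposition 5.2]{LN} applies. Finally, suppose that both have traces and that $A$ has property $(T)$. Then its quotient $B\otimes_{\min}D$ has property $(T)$, and \cite[Theorem 4.5(c)]{LN} shows that $B$ and $D$ have it too.
\end{prf}

\section{Some examples of Kazhdan ideals}

In this section we realize prescribed AF algebras as full corners of Kazhdan ideals. We begin with the groups that will supply the rigidity. Finitely generated groups lying between a direct sum and a direct product of finite simple groups are the ``frame subgroups'' of M. Kassabov and N. Nikolov \cite{KN}, and part (a) below uses their idea.

\begin{lem}\label{groups}
For each $j\geq1$, let $k_j>3j$ be a prime, and put $\ell_j:=2^{k_j}$ and $S_j:=SL_{3j}(\mathbb F_{\ell_j})$.

\sn (a) There is a countable group $G$ with property $(T)$ such that $\bigoplus_jS_j\subseteq G\subseteq\prod_jS_j$.

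\sn (b) $S_j$ has $\ell_j-2$ pairwise inequivalent irreducible representations $\rho$ of dimension $(\ell_j^{3j}-1)/(\ell_j-1)$ whose normalized characters satisfy $|\tr\rho(g)|\leq1/2$ for all $g\neq1$.
\end{lem}
\begin{prf}
(a) Consider the elements $x,y,\zeta$ of $\prod_jM_j(\mathbb F_{\ell_j})$ whose $j$-th coordinates are, respectively, the matrix unit $e_{11}$, the cyclic shift, and a scalar generating $\mathbb F_{\ell_j}^\times$. Let $R$ be the unital ring generated by $x$, $y^{\pm1}$ and $\zeta$. Let $x^{(j)}$ have $e_{11}$ in the $j$-th coordinate and $0$ elsewhere. Then $xy^kx=\sum_{j\mid k}x^{(j)}$ for $k\geq1$. By induction, $x^{(j)}\in R$ for all $j$, so $R$ contains $\bigoplus_jM_j(\mathbb F_{\ell_j})$.

The elementary $3\times3$ matrices over $M_j(\mathbb F_{\ell_j})$ generate $S_j$. So $G:=EL_3(R)$ satisfies the two inclusions. By \cite[Theorem 1.1]{EJ}, $EL_3$ of any finitely generated unital ring has property $(T)$.

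\sn (b) Write $\ell=\ell_j$. For a non-trivial character $\chi$ of $\mathbb F_\ell^\times$, let $\rho_\chi$ be the natural representation on the functions $f:\mathbb F_\ell^{3j}\setminus\{0\}\to\mathbb C$ with $f(tv)=\chi(t)f(v)$. An intertwiner from $\rho_{\chi'}$ to $\rho_\chi$ is given by an $S_j$-invariant kernel $k$ with $k(tv,t'w)=\chi(t)\chi'(t')^{-1}k(v,w)$. Since $S_j$ is transitive on linearly independent pairs and $\chi\neq1$, the kernel vanishes on those pairs. It is then determined by the constant $k(v,v)$, which is zero unless $\chi=\chi'$. So the $\rho_\chi$ are irreducible and inequivalent.

Every prime divisor of $\ell-1$ is congruent to $1$ modulo $k_j$, and so exceeds $3j$. Hence an element $g\neq1$ of $S_j$ is not scalar. Its eigenvectors therefore lie in the union of two proper subspaces, namely one eigenspace and the sum of the others. So $g$ fixes a proportion at most $2/\ell$ of all lines, and this proportion bounds $|\tr\rho_\chi(g)|$.
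\end{prf}

A \emph{Bratteli diagram} consists of finite vertex sets $V_n$ ($n\geq0$) with $V_0=\{o\}$, finite edge sets $E_n$ ($n\geq1$), and surjective source and range maps $s:E_n\to V_{n-1}$ and $r:E_n\to V_n$. Paths start at $o$ unless we say otherwise. Let $Z$ be the compact space of infinite paths, and write $z|n:=z_1\cdots z_n$.

The associated AF algebra is $D=\overline{\bigcup D_n}$. Here $D_n$ has matrix units $m_{\gamma\delta}$ indexed by pairs of paths of length $n$ with the same range, and $m_{\gamma\delta}=\sum_em_{\gamma e,\delta e}$. The $m_{\gamma\gamma}$ generate a copy of $C(Z)$.

A \emph{weight} $d$ assigns a positive integer to each edge. Extend it multiplicatively to paths, and put
$$h(v):=\sum_{r(\gamma)=v}d(\gamma),\qquad\kappa(e):=\frac{h(s(e))\,d(e)}{h(r(e))},\qquad\kappa(\gamma):=\prod_i\kappa(\gamma_i)=\frac{d(\gamma)}{h(r(\gamma))}.$$
The $\kappa(e)$ are the usual cotransition probabilities: $\sum_{r(e)=w}\kappa(e)=1$ for every $w\neq o$. They do not change when $d$ is multiplied by a constant on each $E_n$. We call $d$ \emph{summable} if $\lim_n\kappa(z|n)>0$ for every $z\in Z$. Finally, let $K(d)$ be the state space of the inductive limit of the order unit spaces $\mathbb R^{V_n}$ under the maps
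$$\iota_n:\mathbb R^{V_{n-1}}\to\mathbb R^{V_n},\qquad(\iota_na)(w):=\sum_{r(e)=w}\kappa(e)\,a(s(e)).$$

Let $\Sigma_n$ be the set of all numbers $(\ell^{6n}-1)/(\ell-1)$ with $\ell=2^k$ and $k>6n$ prime. In applications we only use that $\Sigma_n$ is unbounded.

\begin{prop}\label{build}
Let $P$ be a set of edges of a Bratteli diagram such that each infinite path has all but finitely many of its edges in $P$. Let $b_n\in\Sigma_n$. Put $d(e):=b_n$ for $e\in E_n\cap P$, and $d(e):=1$ for $e\notin P$. If $d$ is summable, then there is a separable unital $C^*$-algebra $A$ with property $(T)$ such that $D$ is isomorphic to a full corner of $J_A$ and $T(A)\cong K(d)$.
\end{prop}
\begin{prf}
\emph{Step 1: representations attached to paths.}
In Lemma \ref{groups}, choose $\ell_{2n}$ so that part (b) gives a representation $\sigma_n$ of $S_{2n}$ of dimension $b_n$. Choose $\ell_{2n-1}\geq|E_n|+2$, so that it gives inequivalent representations $\rho'_e$ of $S_{2n-1}$ for $e\in E_n$.

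Put $\Lambda_n:=S_{2n-1}\times S_{2n}$. Let $(\rho_e,L_e)$ be its representation $\rho'_e\boxtimes\sigma_n$ if $e\in P$, and $\rho'_e\boxtimes1$ otherwise. Rescaling $d$ on each $E_n$, we may assume that $d(e)=\dim L_e$.

Let $G$ be as in Lemma \ref{groups}(a), and put $N:=\bigoplus_n\Lambda_n$ and $N_n:=\Lambda_1\times\cdots\times\Lambda_n$. Then $G=N_n\times G_n$, where $G_n$ is the kernel of the projection $G\to N_n$. For paths $\gamma$ of length $n$, the representations $\rho_\gamma:=\rho_{\gamma_1}\boxtimes\cdots\boxtimes\rho_{\gamma_n}$ of $N_n$ on $L_\gamma:=\bigotimes_iL_{\gamma_i}$ are irreducible and pairwise inequivalent. We also regard them as representations of $G$.

If $g\in G\setminus N$, then $|\tr\rho_{z|n}(g)|$ decreases to $0$ for each $z\in Z$, by Lemma \ref{groups}(b) and the hypothesis on $P$. Dini's theorem gives
\begin{equation}\label{decay}
\lim_n\max_{|\gamma|=n}|\tr\rho_\gamma(g)|=0\qquad(g\in G\setminus N).
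\end{equation}

\sn\emph{Step 2: the algebra.}
Put $L_v:=\bigoplus_{r(\gamma)=v}L_\gamma$ and $C_n:=\bigoplus_{v\in V_n}\End(L_v)$. The identifications $L_w=\bigoplus_{r(e)=w}L_{s(e)}\otimes L_e$ give unital embeddings $C_{n-1}\subseteq C_n$. Their inductive limit $C$ satisfies $T(C)\cong K(d)$.

Let $u_n(g):=\bigoplus_{|\gamma|=n}\rho_\gamma(g)\in C_n$. As $u_n(g)^*u_{n+1}(g)$ commutes with $C_n$, there is an action $\alpha$ of $G$ on $C$ with $\alpha_g={\rm Ad}\,u_n(g)$ on $C_n$. For $g\in N$, the sequence $(u_n(g))_n$ is eventually equal to a unitary $u(g)$.

Let $A$ be the twisted crossed product in the sense of \cite{Gre}. That is, $A$ is the universal unital $C^*$-algebra generated by $C$ and a unitary representation $\lambda$ of $G$ subject to
$$\lambda_gx\lambda_g^*=\alpha_g(x)\quad(g\in G,\ x\in C),\qquad\lambda_g=u(g)\quad(g\in N).$$
Then $C$ embeds in $A$, and there is a conditional expectation $\Phi:A\to C$ with $\Phi(\lambda_g)=0$ for $g\notin N$. Indeed, represent $C$ faithfully on a Hilbert space $L$. Consider the functions $\xi:G\to L$ that satisfy $\xi(kg)=u(k)\xi(g)$ for $k\in N$ and are square summable modulo $N$. The algebra $A$ acts on them by $(x\xi)(g)=\alpha_g(x)\xi(g)$ and $(\lambda_{g'}\xi)(g)=\xi(gg')$, and $\Phi$ is the compression to the functions supported on $N$.

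Note that $\lambda(G_n)$ commutes with $C_n$, and that the spans of $C_n\lambda(G_n)$ increase to a dense subspace of $A$.

\sn\emph{Step 3: a homomorphism $\theta:D\to\Dou$.}
The groups $G$, $N_n$ and $G_n$ have property $(T)$. Let $q$, $q_n$ and $q_n'$ be the images of their Kazhdan projections under $g\mapsto\lambda_g\otimes(\lambda_g^*)^{\op}$. In any bimodule, these project onto the vectors commuting with the respective groups. We have $q=q_nq_n'$. Moreover, $q_n$ lies in $B_n:=C_n\otimes C_n^{\op}$, and $q_n'$ commutes with $B_n$.

Identify $B_n$ with $\bigoplus_{v,w\in V_n}\End(\Hom(L_w,L_v))$, using Hilbert--Schmidt inner products. Let $1_\gamma\in C_n$ be the projection onto $L_\gamma$. By Schur's lemma, the range of $q_n$ has the orthonormal basis $\eta_\gamma:=d(\gamma)^{-1/2}1_\gamma$. So the rank one operators $\theta_{\gamma\delta}:\eta_\delta\mapsto\eta_\gamma$, for $r(\gamma)=r(\delta)$, are matrix units spanning $q_nB_nq_n$. If $(x_i)$ is an orthonormal basis of $\Hom(L_\delta,L_\gamma)$, then
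$$\theta_{\gamma\delta}=(d(\gamma)d(\delta))^{-1/2}\sum_ix_i\otimes(x_i^*)^{\op}.$$

Let $\xi$ be a vector with $q_{n+1}\xi=\xi$ in some bimodule, and let $s(e)=r(\delta)$. Then $\xi$ commutes with $\End(L_{\delta e})\subseteq{\rm span}\,u(N_{n+1})$. Take an orthonormal basis $(y_k)$ of $\End(L_e)$, so that $\sum_ky_ky_k^*=d(e)1$. Computing with the basis $(x_i\otimes y_k)$, we get
$$\theta_{\gamma e,\delta e}\,\xi=(d(\gamma)d(\delta))^{-1/2}\sum_ix_i1_{\delta e}\cdot\xi\cdot x_i^*.$$
Summing over $e$ gives $\sum_e\theta_{\gamma e,\delta e}=\theta_{\gamma\delta}\,q_{n+1}$. Since $\theta_{\gamma\delta}$ commutes with $q$, there is a unital $*$-homomorphism
$$\theta:D\to q\Dou q,\qquad\theta(m_{\gamma\delta})=\theta_{\gamma\delta}\,q,$$
and $\theta(D_n)=qB_nq$.

\sn\emph{Step 4: $\theta$ is surjective.}
For $c\in B_n$ and $g\in G_n$, the element $\lambda_g\otimes1$ commutes with $q_n$, and $q_ncq_n$ commutes with $q$. Hence
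\begin{equation}\label{factor}
q\,c\,(\lambda_g\otimes1)\,q=(qcq)\,\big(q(\lambda_g\otimes1)q\big).
\end{equation}
Let $g\in G\setminus N$. For each $n$, write $\lambda_g=u_n(g)\lambda_{g'}$ with $g'\in G_n$. We have
$$q(u_n(g)\otimes1)q=\theta\Big(\sum_{|\gamma|=n}\tr\rho_\gamma(g)\,m_{\gamma\gamma}\Big).$$
So \eqref{factor} and \eqref{decay} yield
\begin{equation}\label{vanish}
q(\lambda_g\otimes1)q=0\qquad(g\in G\setminus N).
\end{equation}
If instead $g\in N$, then $\lambda_g\otimes1$ lies in some $B_n$, and $q(\lambda_g\otimes1)q\in\theta(D)$.

Now $\Dou$ is the closed span of the elements $c\,(\lambda_g\otimes\lambda_{g'}^{\op})$ with $n\geq1$, $c\in B_n$ and $g,g'\in G_n$. Since $(\lambda_g\otimes\lambda_{g'}^{\op})q=(\lambda_{gg'}\otimes1)q$, it follows from \eqref{factor} that $q\Dou q=\theta(D)$.

\sn\emph{Step 5: traces, and injectivity of $\theta$.}
Let $\tau\in T(A)$. As $\omega_\tau(q)=1$, equations \eqref{factor} and \eqref{vanish} show that $\tau(x\lambda_g)=0$ for $x\in C_n$ and $g\in G_n\setminus N$. Hence $\tau=\tau\circ\Phi$. Conversely, each $\tau\in T(C)$ is $\alpha$-invariant, so $\tau\circ\Phi$ is a trace. Thus $T(A)\cong T(C)\cong K(d)$.

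Extend a given finite path $\gamma$ to some $z\in Z$. Extend the normalized trace of the summand $\End(L_{r(z_n)})$ of $C_n$ to a state of $C$, and let $\tau$ be a cluster point of these states. Then $\tau$ is a trace, and
$$\omega_{\tau\circ\Phi}(\theta(m_{\gamma\gamma}))=\tau(1_\gamma)\geq\lim_n\kappa(z|n)>0.$$
So $\theta$ is injective on each $D_n$, and hence on $D$.

\sn\emph{Step 6: $q$ generates a Kazhdan ideal.}
We claim that $qH\neq0$ implies $H^A\neq0$. In $B_n$, the projection onto the $C_n$-central vectors is the projection onto the span of the unit vectors $\sum_{r(\gamma)=v}\kappa(\gamma)^{1/2}\eta_\gamma$, for $v\in V_n$. So $P^A_H$ is the strong limit of the decreasing projections $\theta(p_n)$, where
$$p_n:=\sum_{r(\gamma)=r(\delta)\in V_n}(\kappa(\gamma)\kappa(\delta))^{1/2}\,m_{\gamma\delta}.$$
For a finite path $\beta$, let $Y_\beta$ be the set of $z\in Z$ that extend $\beta$ and satisfy $\lim_n\kappa(z|n)>\kappa(\beta)/2$. By summability, these countably many Borel sets cover $Z$. Hence, for the representation of $C(Z)$ on $qH$, the spectral subspace of some $Y_\beta$ contains a unit vector $\xi$.

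Let $|\gamma|=n\geq|\beta|$. If $\theta(m_{\gamma\gamma})\xi\neq0$, then $\gamma$ extends $\beta$ and $\kappa(\gamma)>\kappa(\beta)/2$. At most one such path ends at a given vertex, because the values of $\kappa$ on all extensions of $\beta$ ending there add up to at most $\kappa(\beta)$. The off-diagonal terms of $p_n$ therefore contribute nothing, and
$$\la\theta(p_n)\xi,\xi\ra=\sum_{|\gamma|=n}\kappa(\gamma)\|\theta(m_{\gamma\gamma})\xi\|^2\geq\kappa(\beta)/2.$$
Thus $P^A_H\xi\neq0$, which proves the claim.

Consequently, in every bimodule, $q$ vanishes on $H_\CC^\perp$ and fixes $H^A$. The ideal generated by $q$ is a Kazhdan ideal, and $A$ has property $(T)$ by Theorem \ref{ideal}(a).
\end{prf}

We can now show that, among AF algebras and up to Morita equivalence, Theorem \ref{ideal}(b) lists all restrictions on a Kazhdan ideal.

\begin{thm}\label{range}
For an AF algebra $D$, the following are equivalent.
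\begin{enumerate}
\item[\rm (i)] $D$ is Morita equivalent to $J_A$ for some separable unital $C^*$-algebra $A$ with property $(T)$.
\item[\rm (ii)] $D$ is of type I and has compact spectrum.
\end{enumerate}
\end{thm}
\begin{prf}
(i)$\Rightarrow$(ii). This follows from Theorem \ref{ideal}(b).

\sn (ii)$\Rightarrow$(i). If $D=0$, take any separable $A$ without traces. Otherwise, $D$ has an increasing approximate unit of projections, and one of them is full by compactness. So we may assume that $D$ is unital and is given by a Bratteli diagram. For each vertex $v$, fix a path $\gamma$ ending at $v$ and put $m_v:=m_{\gamma\gamma}$.

A non-zero quotient of $D$ is postliminal and AF, so it contains a non-zero abelian projection. This projection dominates one equivalent to the non-zero image of some $m_v$, and that image is then abelian. We can therefore build a transfinite increasing chain of ideals $I_\nu$ from $0$ to $D$ as follows. If $I_\nu\neq D$, choose a vertex $v_\nu$ such that $m_{v_\nu}$ is non-zero and abelian modulo $I_\nu$, and let $I_{\nu+1}$ be generated by $I_\nu$ and $m_{v_\nu}$. At limit ordinals, take the closure of the union.

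Let $T_\nu$ be the set of vertices $w$ that can be reached from $v_\nu$ (including $v_\nu$) and satisfy $m_w\notin I_\nu$. These sets are disjoint, since $m_w\in I_{\nu+1}$ for $w\in T_\nu$. Two different paths from $v_\nu$ to $w\in T_\nu$ would give a copy of $M_2(\mathbb C)$ in the corner of $D/I_\nu$ cut by $m_{v_\nu}$. So each $w\in T_\nu\setminus\{v_\nu\}$ receives exactly one edge from $T_\nu$. Let $P$ consist of all these edges, together with one edge into each remaining vertex other than $o$.

Let $z\in Z$. The first ideal in the chain that contains one of the projections $m_{r(z_n)}$ has a successor index $\nu+1$. This projection lies, for large $k$, in the ideal of $D_k$ generated by $I_\nu\cap D_k$ and $m_{v_\nu}$. As $m_{r(z_k)}\notin I_\nu$, it follows that $r(z_k)\in T_\nu$ for all large $k$. Hence $z_k\in P$ for all large $k$.

Each vertex other than $o$ receives exactly one edge of $P$. So we can choose $b_1,b_2,\ldots$ successively so large that $\kappa(e)\geq1-2^{-n}$ for all $e\in E_n\cap P$. The resulting weight is summable, and Proposition \ref{build} applies.
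\end{prf}

\begin{eg}\label{two}\rm
Let $D$ be the unitization of the compact operators on $\ell^2$. Its spectrum has two points and is not Hausdorff. Theorem \ref{range} gives an algebra $A$ with property $(T)$ and exactly two extreme traces for which $J_A$ is not even liminal. By Theorem \ref{gap}, $t^A_s=0$. So Corollary \ref{one}(b) does not extend to algebras with two extreme traces.
\end{eg}

\section{Property $(T)$ and the trace simplex of a $C^*$-algebra}

Let $K$ be a Choquet simplex. The sets $\partial F$, for $F$ a closed face of $K$, are the closed sets of the \emph{facial topology} of $\partial K$ \cite{Eff}. The convex hull of two closed faces is a closed face.

We will use Edwards' separation theorem: on a simplex, if an upper semicontinuous convex function lies below a lower semicontinuous concave function, then a continuous affine function lies between them. It has the following standard consequences for a closed face $F$ (see \cite[Chapter II]{Alf}). Every finite partition of unity in $\Aff(F)_+$ extends to one in $\Aff(K)_+$. If $K$ is metrizable, then $F$ is the zero set of an element of $\Aff(K)_+$.

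\begin{defn}
$K$ is \emph{postliminal} if, in the facial topology, every non-empty closed subset of $\partial K$ has a non-empty relatively open subset that is locally compact and Hausdorff.
\end{defn}

Composition series for simplices, modelled on those of postliminal $C^*$-algebras, go back to E.G. Effros and A. Gleit \cite{EG}. If $\partial K$ is countable, then by Baire's theorem $K$ is postliminal exactly when every non-empty facially closed set has a facially isolated point.

\begin{lem}\label{limit}
Let $F'\subsetneq F$ be closed faces of a metrizable simplex $K$, and let $c\in\Aff(F)_+$ have zero set $F'$. Let $\mathcal T$ be a Hausdorff topology on $X:=\partial F\setminus F'$ that is coarser than or equal to the facial topology.

\sn (a) Suppose that a net $(x_i)$ in $X$ converges to $x\in X$ for $\mathcal T$, and to $y$ in $K$. Then $y\in{\rm conv}(\{x\}\cup F')$.

\sn (b) If $\mathcal T$ is locally compact, then there is a non-empty $\mathcal T$-open set $X_0\subseteq X$ on which $c$ is bounded away from $0$ and the two topologies agree.

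\sn (c) If $U\subseteq X$ is $\mathcal T$-clopen, then the function $c1_U$ on $\partial F$ extends to an element of $\Aff(F)_+$.
\end{lem}
\begin{prf}
(a) For each $\mathcal T$-closed neighbourhood $W$ of $x$, the set $W\cup\partial F'$ is the extreme boundary of a closed face, and this face contains $y$. The intersection of these faces has extreme boundary $\{x\}\cup\partial F'$, so it equals ${\rm conv}(\{x\}\cup F')$.

\sn (b) In (a), we have $c(y)=tc(x)$, where $t\in[0,1]$ is the coefficient of $x$ in $y$. So the sets $\{x\in X:c(x)\geq1/k\}$ are $\mathcal T$-closed. By Baire's theorem, one of them has non-empty interior $X_0$.

Let $F''$ be a closed face, and let a net in $F''\cap X_0$ converge to $x\in X_0$ for $\mathcal T$. A cluster point $y$ of this net in $K$ lies in $F''$ and has $c(y)>0$. So $t>0$, and $x\in F''$. Thus the facially closed subsets of $X_0$ are $\mathcal T$-closed in $X_0$.

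\sn (c) Let $F^1$ and $F^2$ be the closed faces with extreme boundaries $\partial F'\cup U$ and $\partial F\setminus U$. Then $F^1\cap F^2=F'$. Apply Edwards' theorem on $F$ to $c1_{F^1}\leq c1_{F\setminus F^2}$.
\end{prf}

\begin{prop}\label{nec}
If $A$ has property $(T)$, then $T(A)$ is metrizable and postliminal.
\end{prop}
\begin{prf}
Let $A_0$ be the unital $C^*$-subalgebra generated by a Kazhdan set. For metrizability, it suffices to show that the restriction map $T(A)\to T(A_0)$ is injective. If it is not, the Jordan decomposition gives traces $\tau_1,\tau_2$ that agree on $A_0$ and have orthogonal central supports in $A^{**}$. Their tracial von Neumann algebras $W_1,W_2$ contain a common subalgebra $W_0$ generated by $A_0$.

Let $A$ act on $L^2(W_1*_{W_0}W_2)$ on the left through $W_1$ and on the right through $W_2$. The vector $1$ is $A_0$-central, so there is an $A$-central unit vector. The trace that it defines on $A$ extends normally to both $W_1$ and $W_2$. This contradicts the orthogonality of the supports.

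Now let $Y\subseteq\partial T(A)$ be non-empty and facially closed, and let $\overline Y$ be its closure in $\widehat{J_A}$. Since $\overline Y$ is the spectrum of a postliminal algebra, it has a non-empty open subset $X$ that is locally compact and Hausdorff \cite[4.4.5]{Dix}. By Remark \ref{facts}(d), closed subsets of $\widehat{J_A}$ are facially closed. So Lemma \ref{limit}(b) applies with $\partial F=\overline Y$, $\partial F'=\overline Y\setminus X$ and $\mathcal T$ induced from $\widehat{J_A}$. For the resulting set $X_0$, the intersection $Y\cap X_0$ is both closed and dense in $X_0$. Hence $X_0\subseteq Y$, and $X_0$ is the required subset.
\end{prf}

For the converse, we need partitions of unity adapted to a composition series. They play the role of the peaked partitions of unity of A.J. Lazar and J. Lindenstrauss \cite{LL}. Consider the following condition on $K$:
\begin{equation}\label{nocont}
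\text{every facially connected compact Hausdorff subset of $\partial K$ has at most one point,}
\end{equation}
where all three adjectives refer to the facial topology.

Suppose that $K$ is non-empty, metrizable and postliminal, and satisfies \eqref{nocont}. Subsets of $\partial K$ will carry the facial topology. By \eqref{nocont}, every locally compact Hausdorff subset has a basis of compact open sets. Using Lemma \ref{limit}(b) and (c), we obtain recursively a decreasing transfinite chain of closed faces $F_\alpha$, with $F_0=K$ and intersections at limit ordinals, such that whenever $F_\alpha\neq\emptyset$:
\begin{itemize}
\item $X_\alpha:=\partial F_\alpha\setminus F_{\alpha+1}$ is non-empty, compact, Hausdorff and totally disconnected;
\item there is $c_\alpha\in\Aff(F_\alpha)_+$ with zero set $F_{\alpha+1}$ and $\inf_{X_\alpha}c_\alpha>0$.
\end{itemize}
By compactness, the chain has a last non-empty face $F_\mu$, and we take $c_\mu=1$.

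A \emph{cell} $v$ consists of a \emph{height} $\alpha_v\leq\mu$, a clopen set $U_v\subseteq X_{\alpha_v}$, a point $x_v\in U_v$, and a function $g_v\in\Aff(K)_+$ whose restriction to $\partial F_{\alpha_v}$ is a positive multiple of $c_{\alpha_v}1_{U_v}$. A \emph{cell partition} is a finite set $V$ of cells such that the $U_v$ are pairwise disjoint and $\sum_{v\in V}g_v=1$.

\begin{lem}\label{cells}
Let $\Omega\subseteq\Aff(K)$ be finite, let $\epsilon>0$, and let $\mathcal U$ be a finite family of sets, each clopen in some $X_\alpha$. There is a cell partition $V$ such that
\begin{enumerate}
\item[\rm (1)] $R_f:=f-\sum_{v\in V}f(x_v)g_v$ satisfies $|R_f|<\epsilon$ on $K$ for all $f\in\Omega$;
\item[\rm (2)] $g_v(x_v)\geq1-\epsilon$ for all $v\in V$;
\item[\rm (3)] each $U_v$ is contained in or disjoint from each member of $\mathcal U$.
\end{enumerate}
\end{lem}
\begin{prf}
Call $\beta\leq\mu$ \emph{good} if there is a cell partition with all heights at least $\beta$ that satisfies (2) and (3), and satisfies (1) on $F_\beta$. We must show that $0$ is good.

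By Lemma \ref{limit}(a) with $F'=\emptyset$, each $f\in\Omega$ is facially continuous on $X_\mu=\partial F_\mu$. Take a sufficiently fine clopen partition of $X_\mu$, and extend its indicator functions to a partition of unity in $\Aff(K)_+$. This shows that $\mu$ is good.

Let $\beta$ be the least good ordinal. It is not a limit ordinal: otherwise the compact sets $\{|R_f|\geq\epsilon\}$ would miss $F_\alpha$ for some $\alpha<\beta$. Suppose that $\beta=\alpha+1$, and take a cell partition $V$ witnessing that $\beta$ is good. Write $c=c_\alpha$ and $M=\max_f\|R_f\|$, and let $\epsilon'<\epsilon$ bound all the $|R_f|$ on $F_\beta$. Choose $0<\eta<\min\{\epsilon,1/2\}$ with $\epsilon'+\eta(1+2M)<\epsilon$.

We claim that each $x\in X_\alpha$ has a neighbourhood in $X_\alpha$ whose points $y$ satisfy
\begin{equation}\label{local}
g_v(y)\geq(1-\eta)\frac{c(y)}{c(x)}g_v(x),\qquad\Big|R_f(y)-\frac{c(y)}{c(x)}R_f(x)\Big|\leq\epsilon'+\eta
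\end{equation}
for all $v\in V$ and $f\in\Omega$. Indeed, by Lemma \ref{limit}(a), any net tending to $x$ in $X_\alpha$ has a subnet $(y_i)$ that converges in $K$ to a point $tx+(1-t)y'$ with $y'\in F_\beta$. Then $c(y_i)/c(x)\to t$, and $t>0$ since $c$ is bounded away from $0$ on $X_\alpha$. Moreover, $\lim g_v(y_i)\geq tg_v(x)$ and $\lim R_f(y_i)-tR_f(x)=(1-t)R_f(y')$. So \eqref{local} holds eventually along the subnet, and the claim follows.

Cover $X_\alpha$ by finitely many such neighbourhoods that are clopen, have distinct centres $x_j$, and are small enough for (3). Shrink them to a clopen partition $(U_j)$ of $X_\alpha$ with $x_j\in U_j$. Using Lemma \ref{limit}(c), define on $F_\alpha$
$$g_j':=\frac{1-\eta}{c(x_j)}\,c1_{U_j},\qquad g_v':=g_v-\sum_jg_v(x_j)g_j'\quad(v\in V).$$
These functions have sum $1$, and they are non-negative by \eqref{local}. Extend them to a partition of unity in $\Aff(K)_+$. Since $g_v'=g_v$ on $F_\beta$, we obtain a cell partition with heights at least $\alpha$ that satisfies (2) and (3).

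Its remainders are $R_f'=R_f-\sum_jR_f(x_j)g_j'$ on $F_\alpha$. They agree with $R_f$ on $F_\beta$. For $y\in U_j$, summing the first inequality of \eqref{local} over $v$ gives $c(y)/c(x_j)\leq2$. The second inequality then gives $|R_f'(y)|\leq\epsilon'+\eta+2\eta M$. This bound holds on $\partial F_\alpha$, and hence on $F_\alpha$. So $\alpha$ is good, a contradiction. Therefore $\beta=0$.
\end{prf}

\begin{thm}\label{simplex}
Let $K$ be a non-empty Choquet simplex.

\sn (a) $K\cong T(A)$ for some unital $C^*$-algebra $A$ with strong property $(T)$ if and only if $K$ is a metrizable Bauer simplex.

\sn (b) Suppose that $K$ satisfies \eqref{nocont}, as it does when $\partial K$ is countable. Then $K\cong T(A)$ for some unital $C^*$-algebra $A$ with property $(T)$ if and only if $K$ is metrizable and postliminal.

\sn In both cases, $A$ can be chosen separable.
\end{thm}
\begin{prf}
Necessity follows from Theorem \ref{gap} and Proposition \ref{nec}. We prove sufficiency.

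\sn (a) Let $R=\mathbb Z[t]$, and let $\Gamma\subseteq SL_5(R)$ be the group of block matrices
$$\begin{pmatrix}1&x&c\\0&s&y\\0&0&1\end{pmatrix},$$
where $s\in EL_3(R)$, $c\in R$, and $x$ and $y$ are a row and a column in $R^3$. The group $R^3\rtimes EL_3(R)$ has property $(T)$, by \cite{EJ} and the relative property $(T)$ of $(R^2\rtimes EL_2(R),R^2)$ \cite{Sha}. Each central element $c$ is a commutator of a row element and a column element. So $\Gamma$ is boundedly generated by two copies of $R^3\rtimes EL_3(R)$, and it has property $(T)$.

Consider the characters $\chi$ of the additive group $R$ such that $\chi(t^k)=1$ when $k$ is not a square, and $\chi(t^k)=e^{2\pi i\sqrt2}$ when $k$ is an even square. They form a copy of $\mathbb T^{\mathbb N}$, which contains a closed set $X$ homeomorphic to the compact metrizable space $\partial K$. No such $\chi$ is trivial on a non-zero ideal. Indeed, if $f\neq0$ has degree $n$, then $\chi(t^{j^2-n}f)\neq1$ for large even $j$.

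Let $A$ be the quotient of $C^*(\Gamma)$ by the ideal generated by those elements of the central subalgebra $C^*(R)=C(\widehat R)$ that vanish on $X$. It has strong property $(T)$ by \cite[Proposition 5.4 and Lemma 4.1]{LN}. The restriction map $T(A)\to{\rm Prob}(X)$ is onto, since a positive definite function on a central subgroup extends by zero to a trace. It remains to see that each extreme trace $\tau$ of $A$ vanishes on $\Gamma\setminus R$.

Such a trace has a central character $\chi\in X$. Let $\Gamma_0$ be the subgroup where $s=1$. Any $g\in\Gamma_0\setminus R$ is conjugate to $cg$ for all $c$ in a non-zero ideal of $R$. So $\tau(g)=\chi(c)\tau(g)$ for these $c$, and $\tau(g)=0$. Any $g\notin\Gamma_0$ has infinitely many conjugates by column elements that are distinct modulo $R$. They lie in $\Gamma_0g$, so they are orthonormal in $M_\tau$ by the previous case. Each has inner product $\tau(g)$ with $\xi_\tau$, and Bessel's inequality gives $\tau(g)=0$. Thus $T(A)\cong{\rm Prob}(X)\cong K$.

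\sn (b) Put $V_0=\{o\}$ and $g_o=1$. We choose cell partitions $V_1,V_2,\ldots$ successively by Lemma \ref{cells}, taking $\mathcal U=\{U_v:v\in V_{n-1}\}$ at stage $n\geq2$. Define unital positive maps
$$\varphi_n:\mathbb R^{V_n}\to\Aff(K),\ \ a\mapsto\sum_va(v)g_v,\qquad\psi_n:\Aff(K)\to\mathbb R^{V_n},\ \ f\mapsto(f(x_v))_v.$$
As $\Aff(K)$ is separable, we can arrange that $\varphi_n\psi_nf\to f$ for every $f$, and that
\begin{equation}\label{approx}
\|\varphi_n\psi_n\varphi_{n-1}-\varphi_{n-1}\|\leq2^{-n},\qquad g_v(x_v)\geq1-2^{-n}\quad(n\geq1,\ v\in V_n).
\end{equation}

Call $v\in V_{n-1}$ a \emph{predecessor} of $w\in V_n$ if $g_v(x_w)>0$. Every $w$ has a predecessor. By \eqref{approx}, $\psi_ng_v\neq0$, so every $v$ is a predecessor of some $w$. If $v\neq o$ is a predecessor of $w$, then $\alpha_w\leq\alpha_v$, and equality forces $x_w\in U_v$. So $w$ has at most one predecessor of the same height. Let $\bar w$ be that predecessor if it exists, and any predecessor otherwise.

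We build a Bratteli diagram on these vertices level by level, together with a weight as in Proposition \ref{build}. Suppose that $h$ is known on $V_{n-1}$. Given $b_n\in\Sigma_n$ and $w\in V_n$, draw one edge from $\bar w$ to $w$, and put it in $P$. From each other predecessor $v$, draw
$$\left\lceil b_n\,\frac{h(\bar w)\,g_v(x_w)}{h(v)\,g_{\bar w}(x_w)}\right\rceil$$
edges to $w$, none of them in $P$. As $b_n\to\infty$, the sum of $\kappa(e)$ over the edges from a predecessor $v$ to $w$ tends to $g_v(x_w)$. Fix $b_n$ so large that each of these sums differs from $g_v(x_w)$ by at most $2^{-n}g_v(x_w)$. Then
\begin{equation}\label{close}
\|\iota_n-\psi_n\varphi_{n-1}\|\leq2^{-n}.
\end{equation}

Let $z$ be an infinite path, with vertices $v_n$. Their heights form a non-increasing sequence of ordinals, so they are eventually equal to some $\alpha$. For large $n$, we then have $z_n\in P$ and
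$$\kappa(z_n)\geq(1-2^{-n})\,g_{v_{n-1}}(x_{v_n})\geq(1-2^{-n})(1-2^{1-n})\,\frac{c_\alpha(x_{v_n})}{c_\alpha(x_{v_{n-1}})}.$$
The last factors telescope, and $c_\alpha$ is bounded away from $0$ on $X_\alpha$. So the weight $d$ is summable. Proposition \ref{build} gives a separable $A$ with property $(T)$ and $T(A)\cong K(d)$.

We identify $K(d)$ by the usual approximate intertwining. By \eqref{approx} and \eqref{close}, $\|\varphi_n\iota_n-\varphi_{n-1}\|\leq2^{1-n}$. For $a\in\mathbb R^{V_k}$, let $a_n$ be its image in $\mathbb R^{V_n}$. Then $\Psi(a):=\lim_n\varphi_n(a_n)$ defines a unital positive map from the inductive limit to $\Aff(K)$. It is isometric, because \eqref{close} gives $\|a_{n+1}\|\leq\|\varphi_n(a_n)\|+2^{-n-1}\|a\|$. It has dense range, because $\|\Psi(\psi_nf)-\varphi_n\psi_nf\|\leq2^{1-n}\|f\|$. Hence $\Psi$ identifies the two state spaces, and $K(d)\cong K$.
\end{prf}

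\begin{rem}\rm
(a) In contrast with the group case, the trace simplex of an algebra with property $(T)$ need not be Bauer. For example, Theorem \ref{simplex}(b) applies to the simplex with extreme points $y,y',x_1,x_2,\ldots$ in which $x_n\to(y+y')/2$.

\sn (b) If $A$ has property $(T)$, then no closed face $F$ of $T(A)$ is a Poulsen simplex. Indeed, suppose that $F$ has more than one point. By Proposition \ref{nec}, $\partial F$ has either a facially isolated point or two disjoint non-empty facially open sets. In both cases, it is covered by two proper closed faces of $F$. If $\partial F$ were dense, then $F$ would be the union of these two faces, which is impossible.

\sn (c) Condition \eqref{nocont} is used only for sufficiency, and Theorem \ref{simplex}(a) shows that trace simplices of algebras with property $(T)$ need not satisfy it. We leave open whether every metrizable postliminal simplex is such a trace simplex.
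\end{rem}

\end{document}
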